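# Disorder-assisted graph coloring on quantum annealers: from stretched-exponential to polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum annealers are analog devices, and the fields they realize differ from the programmed ones. Simulations of graphs with up to five vertices have shown that such static disorder can modestly raise the probability of finding a proper coloring. We prove that the gain can be superpolynomial. We construct 3-colorable graphs on $N$ vertices, with the colors of one triangle fixed, on which the disorder-free linear anneal succeeds with probability $\exp(-N^{\Omega(1)})$ at every annealing time up to $\exp(N^{\Omega(1)})$. With independent uniform random fields, whose amplitude may vanish as a power of $N$, the same anneal succeeds with probability close to one in time $O(\sqrt N)$. The fields are neither tuned to the solution nor post-selected. For related graphs with no colors fixed, we prove that at a polynomial annealing time disorder raises the success probability from $o(1)$ to a constant.

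## I. Introduction

Quantum annealing solves an optimization problem by slowly deforming a transverse field into a Hamiltonian whose ground state encodes the answer [1–3]. Real devices implement this Hamiltonian with static errors, which usually degrade their performance [4].

Randomness can, however, also help. Więckowski, Deffner and Gardas [5] simulated graph coloring on three to five vertices. They found that random longitudinal fields can increase the success probability at short and intermediate times, although the gain is modest and is lost in the adiabatic limit. Noise has also been observed to open gaps in small systems [6] and in the glued-trees problem [7], where the noiseless algorithm is already efficient. Closest in spirit is the work of Farhi *et al.* [8]. They argued, by perturbation theory and Monte Carlo simulation, that random *transverse* fields can remove the small gaps caused by perturbative crossings (see also [9,10]).

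To our knowledge, no superpolynomial gain from independent static fields has been proved. Such a proof needs a gap bound along the entire disordered path. It also needs a bound on the disorder-free success probability at *every* annealing time. An exponentially small gap, such as those recently established for independent sets [11], is not enough for this, because a fast anneal may succeed diabatically [12].

Here we supply both ingredients for the coloring Hamiltonian of Ref. [5]. We attach many auxiliary vertices to a core graph, so that their zero-point energy determines when each core vertex acquires a color. Without disorder, this energy steers the core into a partial coloring that cannot be completed. Weak disorder overrules that choice. The use of ancillas to shift perturbative energies goes back to Dickson [13], and Zheng [14] uses a large ancilla register as a clock. Competition between selection by fluctuations and selection by quenched disorder is familiar from frustrated magnets [15].

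## II. Disordered graph coloring problem

Each vertex $v$ carries three qubits, with $X_{vc}=1$ if $v$ has the color $c\in\{\mathsf r,\mathsf g,\mathsf b\}$. The annealer starts in the uniform superposition $|+\rangle$ and evolves under

$$H(s)=-2(1-s)\sum_{v,c}\sigma^x_{vc}+sH_{\rm f},\qquad s=t/\tau\in[0,1],\tag{1}$$

$$H_{\rm f}=\sum_v\Big(1-\sum_cX_{vc}\Big)^2+\sum_{\langle u,v\rangle}\sum_cX_{uc}X_{vc}+\sum_{v,c}\xi_{vc}X_{vc}.\tag{2}$$

The fields $\xi_{vc}$ are independent and uniform on $[-W,W]$. This is the model of Ref. [5] with field disorder on every qubit, after a gauge change of the sign of the driver.

Our graphs contain a triangle $p_{\mathsf r},p_{\mathsf g},p_{\mathsf b}$. In the *pinned* model we give $p_c$ the color $c$ and substitute these values into Eq. (2). This standard reduction [16] loses no solution up to a permutation of the colors. The components of the graph without the triangle then evolve independently.

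We now define the graphs $G_n$. Put

$$M=n^{16},\qquad \beta=n^{-5}.$$

A *forced vertex* of color $f$ is joined to the two triangle vertices of the other colors. A *ballast piece* of color $f$ consists of a forced vertex $w$ of color $f$. The piece is either *plain*, or *tilted toward* $a\ne f$, in which case it also contains a forced vertex of color $a$ joined to $w$. A piece is attached to a vertex $v$ by the edge $vw$, which forbids $v$ the color $f$.

A *block* consists of a core $V_1\cup V_2\cup V_3\cup\{z\}$ and its ballast. Every vertex of $V_2$ is joined to all of $V_1\cup V_3\cup\{z\}$. Each core vertex has its own pieces, as follows.

| Set | Size | Plain pieces | $12\beta M$ tilted pieces | Allowed colors | Weight $m_v$ |
|---|---|---|---|---|---|
| $V_1$ | $64n$ | $6M$ of color $\mathsf g$ | color $\mathsf g$, toward $\mathsf r$ | $\mathsf r,\mathsf b$ | 1 |
| $V_2$ | $n$ | $12M$ of color $\mathsf r$ | color $\mathsf r$, toward $\mathsf b$ | $\mathsf g,\mathsf b$ | 2 |
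| $V_3$ | $n$ | $24M$ of color $\mathsf r$ | color $\mathsf r$, toward $\mathsf g$ | $\mathsf g,\mathsf b$ | 4 |
| $z$ | 1 | $24M$ each of $\mathsf r$ and $\mathsf g$ | none | $\mathsf b$ | 8 |

In a proper coloring, $z$ and $V_3$ have color $\mathsf b$ and $V_2$ has color $\mathsf g$. Each vertex of $V_1$ may take either allowed color.

The graph $G_n$ consists of the triangle, $n$ blocks, and the following *timers*, which make fast anneals fail:

* $n^{120}$ forced vertices of color $\mathsf r$, with no further edges;
* $n$ pairs of paths on $\ell$ vertices, where $\ell$ is a constant fixed in Sec. III C. All path vertices are joined to $p_{\mathsf r}$. In each pair, the first vertex of one path is also joined to $p_{\mathsf g}$, and that of the other to $p_{\mathsf b}$.

Thus $G_n$ has chromatic number three and $N=(1+o(1))n^{120}$ vertices.

## III. Results

Let $P(\tau)$ be the probability that measuring the final state gives a proper coloring. Set $W_0=\min\{1/100,1/(12\ell)\}$. Throughout, $n$ is sufficiently large. The letters $\kappa$ and $C$ denote positive constants, independent of $n$, $W$, $\tau$ and $\xi$, which may change from line to line.

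**Theorem 1.** *Consider the pinned model on $G_n$.*

*(a) If $W=0$, then $P(\tau)\le(2/3)^n$ for all $0\le\tau\le2^{n/5}$.*

*(b) If $1/n\le W\le W_0$, then with probability $1-O(1/n)$ over the disorder, $P(\tau)\ge1-CN/\tau^2$ for all $\tau>0$.*

Without disorder, one therefore needs a stretched-exponential annealing time or stretched-exponentially many repetitions. With disorder, one anneal of duration $O(\sqrt N)$ suffices.

The second theorem concerns Eqs. (1) and (2) with nothing pinned. Let $G_n^+$ be $G_n$ together with $N^{10}$ additional forced vertices of each color.

**Theorem 2.** *Consider the unpinned model on $G_n^+$ at $\tau=N^6$. If $W=0$, then $P=O(1/N)$. If $1/n\le W\le W_0$, then $P=3/256+O(N^{-1/2})$ with probability $1-O(1/n)$ over the disorder.*

Both theorems also hold for the truncated disorder of Ref. [5], which caps all fields at the largest programmed one. The cap affects only the vertices $z$ or the triangle, and on these we use nothing but $|\xi_{vc}|\le W$.

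### A. Disordered energy spectrum

Write $H(s)=s\mathcal H$, where

$$\mathcal H=H_{\rm f}-\Gamma\sum\sigma^x,\qquad \Gamma=2(1-s)/s.$$

A gap $\kappa(1+\Gamma)$ of $\mathcal H$ gives a gap at least $\kappa$ of $H(s)$. In this subsection the fields are arbitrary, subject to $|\xi_{vc}|\le W_0$.

**Lemma 1.** *For every timer and every detached ballast piece, $\mathcal H$ has gap at least $\kappa(1+\Gamma)$, and its ground state at $\Gamma=0$ is the unique proper coloring.*

*Now attach a piece of color $f$ to a vertex frozen in the state $y\in\{0,1\}^3$. Let $\omega(y)$ be the positive ground state of the piece, and $e(y)$ its energy relative to $y=0$.*

*(i) If $\Gamma$ is small and $y_f=1$, then $e(y)\ge1/2$.*

*(ii) If $\Gamma$ is small and $y_f=0$, then the gap is at least $\kappa$, $\langle\omega(0)|\omega(y)\rangle\ge1-C\Gamma^2$, and*

$$e(y)=\Gamma^2\sum_{c\ne f}y_c\alpha_c+O(\Gamma^4),\qquad \alpha_c=\frac1{u_c}-\frac1{u_c+1}.$$

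*Here $u_c=3+\xi_{wc}$ if the piece is tilted toward $c$, and $u_c=2+\xi_{wc}$ otherwise.*

*(iii) For all $\Gamma$ and all $y\neq0$, $e(y)\ge\kappa\min(1,\Gamma^2)$.*

*Proof.* Each of these systems has a unique proper coloring, and the disorder changes any classical energy by at most $1/4$. The ground state is therefore simple at $\Gamma=0$. For $\Gamma>0$ it is simple by the Perron–Frobenius theorem. The gap of $\mathcal H/(1+\Gamma)$ is then continuous and positive on the compact set of parameters $\Gamma\in[0,\infty]$ and $\xi$. This proves the first claim.

If $y_f=1$, no proper coloring of the piece is available, so $e(y)\ge1-12W_0-O(\Gamma)$. This gives (i).

If $y_f=0$, the coupling is nonnegative and vanishes on the classical ground state. Among single flips it affects only the addition of a color $c$ to $w$, whose cost rises from $u_c$ to $u_c+y_c$. Nondegenerate perturbation theory gives (ii). Odd orders of the energy vanish because $\Gamma\to-\Gamma$ is a unitary equivalence.

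Finally, for $y\neq0$ and $\Gamma>0$, strict positivity of $\omega(y)$ gives $e(y)>0$. As $\Gamma\to\infty$, $e(y)$ tends uniformly to $\frac12\sum_cy_c$. Together with (i), (ii) and compactness, this gives (iii). ∎

Consider one block, and split its Hamiltonian as $\mathcal H=D+V$. Here $V$ is the transverse field on the core, so $\|V\|\le Cn\Gamma$. The operator $D$ conserves the core configuration $x$. In the sector $x$ it has a product ground state $|x\rangle\otimes\omega_x$. We denote its energy by $E(x)$, normalized so that $E(0)=0$.

Call $x$ *admissible* if it uses only allowed colors. Define

$$\lambda=M\Gamma^2,\qquad a_{vc}=\frac1M\sum_{\text{pieces at }v}\alpha_c,\qquad \varphi_{vc}=-1+\xi_{vc}+\lambda a_{vc}.$$

For allowed colors, $0.9m_v\le a_{vc}\le1.1m_v$. When $\lambda$ is bounded, Lemma 1 gives $E(x)\ge3M-Cn$ for inadmissible $x$. For admissible $x$ it gives

$$E(x)=F(x)+O(n/M),\qquad F(x)=\sum_vF_v(x_v)+\sum_{\langle u,v\rangle}\sum_cx_{uc}x_{vc}.\tag{3}$$

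The sums run over the core, and we call the nonzero terms of the last sum *conflicts*. The function $F_v$ equals $0$ if $v$ is uncolored, $\varphi_{vc}$ if it has the single color $c$, and $\varphi_{vc}+\varphi_{vc'}+2$ if it has two colors. As the anneal proceeds, $\lambda$ decreases, and coloring $v$ becomes favorable near $\lambda=1/m_v$.

A *target* $x^*$ is an admissible configuration with no conflicts and at most one color per vertex. It is *stable at $\lambda$* if every admissible $x\not\le x^*$ satisfies

$$F(x)\ge\min_{x'\le x^*}F(x')+\beta/6,$$

where $\le$ is the componentwise order.

**Lemma 2.** *There is a constant $\lambda_+\ge1$ such that the gap of $H(s)$ on a block is at least $\kappa$ for $\lambda\ge\lambda_+$. It is at least $\kappa n^{-8}$ at every $\lambda\le\lambda_+$ at which some target is stable.*

*Proof.* We use an elementary estimate. Suppose that $\mathcal H$, compressed to a subspace, has ground energy $a$ and gap $\gamma$. Suppose also that its compression to the complement is at least $a+S$, and that the off-diagonal block has norm at most $b$. Then

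$$\operatorname{gap}\mathcal H\ge\min\{\gamma-2b^2/S,\;S/2\}.\tag{4}$$

Indeed, the off-diagonal part is bounded below by $(-2b^2/S)\oplus(-S/2)$. The min–max principle then bounds the second eigenvalue from below, while the first is at most $a$.

*Strong field, $\Gamma\ge M^{3/4}$.* Let $h_j$ be the Hamiltonian of the detached piece $j$, shifted to have ground energy zero. Then $h_j\ge\gamma Q_j$, where $\gamma=\kappa\Gamma$ and $Q_j$ projects off the ground state. Let $Y_{jc}$ be $X_{w_jc}$ minus its ground-state expectation. Up to a constant,

$$\mathcal H=K+\sum_jh_j+\sum_{j,c}X_{v(j)c}Y_{jc},$$

where $v(j)$ is the core vertex carrying piece $j$. The core operator $K$ is a sum of independent spins with transverse field $\Gamma$, plus a term of norm $O(n^2)$. Its gap is therefore at least $\Gamma$.

Since $\|Y_{jc}\|\le1$ and $Y_{jc}$ has zero ground-state expectation,

$$X_{v(j)c}Y_{jc}\ge-\varepsilon-(1+1/\varepsilon)Q_j\qquad(\varepsilon>0).$$

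Choosing $1+1/\varepsilon=\gamma/6$ gives $\mathcal H\ge K+\frac12\sum_jh_j-CnM/\Gamma$. The product of the ground states of $K$ and the $h_j$ shows that the ground energy of $\mathcal H$ is at most that of $K$. Because $nM/\Gamma=o(\Gamma)$, the gap is at least $\kappa\Gamma$.

*Intermediate field, $\lambda\ge\lambda_+$ and $\Gamma\le M^{3/4}$.* By Lemma 1(iii), each colored core vertex contributes at least $6\kappa M\min(1,\Gamma^2)-2$ to $E(x)$. Choose $\lambda_+\ge1/\kappa$, with this value of $\kappa$. Then $E(x)\ge2S$ for all $x\ne0$, where $S=2\kappa M\min(1,\Gamma^2)$. Moreover,

$$\|V\|/S=O(nM^{-1/4}),\qquad \|V\|^2/S=O(n^2M^{-1/4})(1+\Gamma).$$

The sector $x=0$ has gap at least $\kappa(1+\Gamma)$. Applying Eq. (4) to this sector gives a gap of the same order for $\mathcal H$.

*Weak field, $\lambda\le\lambda_+$.* Now $\|V\|=O(n^{-7})$. Let $x^*$ be a stable target, and let $\mathcal L$ be spanned by the vectors $|x\rangle\otimes\omega_x$ with $x\le x^*$. Put $E_*=\min_{x\le x^*}E(x)$. The subspace $\mathcal L$ is invariant under $D$. By stability, Eq. (3) and Lemma 1(ii), the compression of $\mathcal H$ to $\mathcal L^\perp$ is at least $E_*+\beta/8$.

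The target has no conflicts, and each piece feels only its own core vertex. Hence the compression to $\mathcal L$ is exactly a sum of independent two-level systems, one for each vertex $v$ colored by $x^*$. With $c$ the color of $v$ in $x^*$, the detuning is $\epsilon_v=\varphi_{vc}+O(1/M)$. The off-diagonal element is $-\Gamma o_v$, where

$$o_v\ge(1-C\Gamma^2)^{CM}\ge\kappa$$

is the overlap of the two ballast states. The ground energy is at most $E_*$, and the gap is $\min_v(\epsilon_v^2+4\Gamma^2o_v^2)^{1/2}$.

If $\lambda\le1/20$, then $\epsilon_v\le-1/2$. Otherwise $\Gamma\ge\kappa n^{-8}$. In both cases this gap is at least $\kappa n^{-8}$. Since $\|V\|^2/\beta=O(n^{-9})$, Eq. (4) completes the proof. ∎

### B. Disorder-assisted dynamics

We recall the standard derivation of the adiabatic theorem (cf. [17]), because we will need its intermediate steps. Let $H(s)$ be real and affine in $s$, with gap at least $\Delta$ and $\|H'\|\le L$. Denote its real normalized ground state by $\phi$, its ground energy by $E_0$, and the inverse of $H-E_0$ on $\phi^\perp$ by $R$. Set

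$$\chi=R\phi'=-R^2H'\phi,\qquad \Psi=e^{-i\tau\int E_0\,ds}\Big(\phi+\frac i\tau\chi\Big).\tag{5}$$

Direct substitution shows that the residual $i\Psi'-\tau H\Psi$ has norm $\|\chi'\|/\tau$. By Duhamel's formula, $\Psi$ departs from an exact solution by at most the integral of this norm.

We have $\|\chi\|\le L/\Delta^2$. The bound $\|R'\|\le4L/\Delta^2$ gives $\|\chi'\|\le9L^2/\Delta^3$. The evolution therefore follows $\phi$, up to a phase, with error at most

$$(2L/\Delta^2+9L^2/\Delta^3)/\tau.\tag{6}$$

For a block, $L=O(n^{17})$. Wherever Lemma 2 applies, the error is thus $O(n^{58}/\tau)$.

*Proof of Theorem 1(b).* For $v\in V_1$, put $d_v=\xi_{v\mathsf r}-\xi_{v\mathsf b}$. With probability $1-O(1/n)$, the following hold in all blocks:

1. $|d_v|\ge2n^{-4}$ for all $v\in V_1$.
2. $\sum_{v\in V_1}\max(d_v,0)\ge16nW$.
3. $\lambda_+|a_{vc}-a_{vc'}|\le n^{-4}$ whenever $c,c'$ are allowed at $v$.

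The first property fails with probability at most $64n^2\cdot2n^{-4}/W\le128/n$. The sum in the second has mean $64nW/3$, so Hoeffding's inequality bounds its failure probability by $e^{-\kappa n}$ per block. For the third, tilted pieces contribute at most $12\beta$ to $|a_{vc}-a_{vc'}|$. The contributions of the plain pieces are independent and symmetric. By Hoeffding's inequality, their total exceeds $\beta$ in absolute value with probability at most $2e^{-\kappa\beta^2M}$.

Let $x^*$ be the proper coloring of the core in which each $v\in V_1$ takes the allowed color with the smaller field. We show that $x^*$ is stable for all $\lambda\le\lambda_+$.

For admissible $x$, define the *excess* of a vertex as $F_v(x_v)-\min(0,\varphi_{vc})$, where $c$ is the color of $v$ in $x^*$. Then $F(x)-\min_{x'\le x^*}F(x')$ is the total excess plus the number of conflicts. Properties 1 and 3 give the following bounds.

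* A vertex with $x_v\le x_v^*$ has nonnegative excess.
* A vertex with two colors has excess at least $0.99$.
* A vertex of $V_1$ with only the wrong color has excess at least $|d_v|/2\ge n^{-4}$.
* A vertex of $V_2\cup V_3$ with only the wrong color $c'$ has excess at least $\max(\varphi_{vc'},-3W)$.

Now let $x\not\le x^*$. There are three cases.

*Some $u\in V_2$ carries $\mathsf b$.* If $\lambda\ge0.7$, then $\varphi_{vc}\ge1/4$ throughout $V_2\cup V_3$. All excesses are then nonnegative, and that of $u$ is at least $1/4$.

If $\lambda<0.7$, consider any $v\in V_1$ with $d_v>0$. It has $\varphi_{v\mathsf b}\le-0.22$. Either it conflicts with $u$, or it is uncolored, or it has only the color $\mathsf r$. In each event it contributes at least $d_v/2$. By property 2, the total is at least $8nW-6nW\ge2$.

*No vertex of $V_2$ carries $\mathsf b$, but some $u\in V_3$ carries $\mathsf g$.* If $\lambda\ge0.35$, then $\varphi_{vc}\ge1/4$ throughout $V_3$, and the total is at least $1/4$.

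If $\lambda<0.35$, each vertex of $V_2$ either conflicts with $u$ or is uncolored, with excess at least $0.22$. The total is at least $(0.22-3W)n$.

*Only vertices of $V_1$ violate $x\le x^*$.* All excesses are nonnegative, and one is at least $n^{-4}$.

This proves stability. At $s=1$ the ground state of the block is $x^*$ with properly colored ballast. By Lemma 2 and Eq. (6), each block fails with probability $O(n^{116}/\tau^2)$. By Lemma 1 and Eq. (6), each timer fails with probability $O(1/\tau^2)$. Summing gives $1-P=O(N/\tau^2)$. ∎

### C. Disorder-free dynamics

*Proof of Theorem 1(a).* Set $W=0$. The probability $P$ is a product over the components, and we use a different kind of component in each of three ranges of $\tau$.

**Intermediate times.** Consider a forced vertex. It has $H_{\rm f}=1-X_{\mathsf r}+2\sum_{c<c'}X_cX_{c'}$. We carry Eq. (5) one order further.

Let $\tilde\chi=\chi+\theta\phi$, where $\theta(0)=0$ and $\theta'=-\langle\phi|\chi'\rangle$. Then $\tilde\chi'\perp\phi$. Replacing the bracket in Eq. (5) by

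$$\phi+\frac i\tau\tilde\chi-\frac1{\tau^2}R\tilde\chi'$$

leaves a residual $O(\tau^{-2})$. The true initial state differs from this ansatz by $\|\chi(0)\|/\tau+O(\tau^{-2})$. Hence the component of the final state orthogonal to the proper coloring has norm at least

$$\big(\|\chi(1)\|-\|\chi(0)\|\big)/\tau-O(\tau^{-2}).$$

At $s=0$ the gap is $4$ and $\|H_{\rm f}\|=6$, so $\|\chi(0)\|\le6/16$. At $s=1$, the vector $H'\phi$ has amplitude $2$ on the uncolored state, whose energy is $1$. So $\|\chi(1)\|\ge2$.

There is therefore a constant $\tau_0$ such that the vertex fails with probability at least $\tau^{-2}$ for all $\tau\ge\tau_0$. For $\tau_0\le\tau\le n^{59}$, the $n^{120}$ forced vertices give $P\le e^{-n^2}$.

**Short times.** We use the Lieb–Robinson bound [18,19]. On a chain of $\ell$ sites with bounded, possibly time-dependent nearest-neighbor interactions, unit-norm observables at opposite ends satisfy $\|[O_1,O_\ell(t)]\|\le Ce^{Ct-\kappa\ell}$. The constants do not depend on $\ell$.

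The Hamiltonians of the two paths in a pair differ by a bounded term at the first vertex. By Duhamel's formula, the final probability of any state of the last vertex differs between them by at most $C\tau e^{C\tau-\kappa\ell}$. Fix $\ell$ so that this is at most $1/3$ for $\tau\le\tau_0$.

The proper colorings of the two paths give the last vertex different colors. One of the paths therefore succeeds with probability at most $2/3$. The $n$ pairs give $P\le(2/3)^n$.

**Long times.** Let $n^{59}\le\tau\le2^{n/5}$, and consider one block. For $v\ne z$ we now have $a_{vc}=m_v+\beta$ for the color favored by the tilt, and $m_v+2\beta$ for the other. Also $a_{z\mathsf b}=8$.

Let $x^\dagger$ color $V_1$ with $\mathsf r$, $V_2$ with $\mathsf b$ and $V_3$ with $\mathsf g$, and leave $z$ uncolored. For $\lambda\ge1/6$, the other color costs an additional $\lambda\beta$, a second color costs at least $1$, and coloring $z$ costs at least $1/3$. So $x^\dagger$ is stable. By Lemma 2 and Eq. (6), the block follows its ground state down to $\lambda=1/6$ with error $O(1/n)$.

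For $\lambda\le1/6$, let $d(x)$ be the Hamming distance of $x$ from $x^\dagger$, and put $k=\lfloor n/4\rfloor$. We claim that

$$E(x)\ge E(x^\dagger)+0.3\qquad\text{whenever }1\le d(x)\le k.\tag{7}$$

This is clear for inadmissible $x$. For admissible $x$, note that $x^\dagger$ minimizes every $F_v$ with $v\neq z$, while $F_z\ge-1$. If $x\le x^\dagger$, each missing color costs at least $0.33$. Otherwise $x$ puts $\mathsf b$ on a neighbor of $V_2$, or $\mathsf g$ on a vertex of $V_2$. Either choice creates at least $n-k$ conflicts. Equation (3) now gives the claim.

Let $\widetilde H(s)$ be the compression of $H(s)$ to the configurations with $d\le k$. From here on, $\phi,E_0,\chi,\Psi$ refer to $\widetilde H$. By Eq. (7), Lemma 1(ii) and $\|V\|=O(n^{-7})$, its gap is at least $\kappa$.

At $\lambda=1/6$, the operator $D$ has ground state $|x^\dagger\rangle\otimes\omega_{x^\dagger}$ and gap at least $\kappa\beta$. The ground states of $H$ and $\widetilde H$ are therefore both within $O(\|V\|/\beta)=O(n^{-2})$ of this vector.

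It remains to bound the leakage out of $d\le k$, which we do by an estimate of Combes–Thomas type [20]. Let $\Pi_j$ project onto $j\le d\le k$, and define

$$\|u\|_*=\max_{0\le j\le k}2^j\|\Pi_ju\|.$$

For $j\ge1$, Eq. (7) and $s=1-o(1)$ show that the compression of $\widetilde H-E_0$ to the range of $\Pi_j$ is at least $1/4$. Moreover, $V$ changes $d$ by one. If $(\widetilde H-E_0)u=u_1$, it follows that

$$\|\Pi_ju\|\le4\|\Pi_ju_1\|+4\|V\|\,\|\Pi_{j-1}u\|.$$

Since $4\|V\|\le1/4$, we obtain

$$\|u\|_*\le\|u\|+8\|u_1\|_*.\tag{8}$$

We also have $\|(\widetilde H'-E_0')u\|_*\le4L\|u\|_*$. Apply Eq. (8) successively to

$$(\widetilde H-E_0)\phi=0,\qquad(\widetilde H-E_0)\phi'=-(\widetilde H'-E_0')\phi,\qquad(\widetilde H-E_0)\chi=\phi'.$$

This gives $\|\phi\|_*\le1$ and $\|\phi'\|_*,\|\chi\|_*\le CL$. Hence $\|\Pi_k\Psi\|\le C2^{-k}$.

Under the full Hamiltonian $H$, the residual of $\Psi$ thus has norm at most

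$$\|\chi'\|/\tau+\tau\|V\|\,\|\Pi_k\Psi\|\le CL^2/\tau+C\tau2^{-k}=O(1/n).$$

So the final state is within $O(1/n)$ of $\phi(1)$, up to a phase. In $\phi(1)$ the vertex $z$ is uncolored. Each block therefore succeeds with probability $O(n^{-2})$, and the $n$ blocks give $P\le(2/3)^n$. ∎

### D. Unpinning the triangle

In $G_n^+$ the triangle vertices have such high degree that they freeze in a random state at the very start of the anneal. With probability $6/512$ this state is a proper coloring, and the annealer then behaves like the pinned one.

*Proof of Theorem 2.* Put $T=N^{10}$ and $\tau=N^6$. Fix one of the six proper states $y$ of the nine triangle qubits. Let $H_y(s)$ be the Hamiltonian of the other qubits when the triangle is frozen in $y$.

Let $\psi(s)$ solve $i\psi'=\tau H_y\psi$, starting from an arbitrary unit vector on the other vertices of $G_n$ and from $|+\rangle$ on the added vertices. We show that the true evolution follows $|y\rangle\otimes\psi(s)$ with error $O(N^{-1/2})$, uniformly in the initial vector.

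Outside the interval $J=[N^{-7},1-N^{-7/2}]$, omitting the transverse field on the triangle causes an error at most $C\tau N^{-7}=C/N$.

Inside $J$, let $y^j$ be $y$ with the qubit $j=(p,c)$ flipped. Then

$$H_{y^j}-H_y=s\,(\pm Z_j+O(N)).$$

Here $Z_j=\sum_wX_{wc}$ runs over the $2T$ added neighbors of $p$, and $O(N)$ is a bound in operator norm.

Each added vertex stays within $O(1/\tau)$ of its ground state. The eigenvalue equation for this positive state shows that amplitudes differing by one flip have ratio at least $\kappa(1-s)$. Since $1-s\gg1/\tau$ on $J$, we get $\langle X_{wc}\rangle\ge\kappa(1-s)^2$. The added vertices are independent in $\psi$. By Chernoff's bound, with probability $1-e^{-\kappa N^3}$ we have

$$Z_j\ge Z_0(s):=\kappa T(1-s)^2.$$

Define $f_j=1/\max(Z_j,Z_0)$ and

$$\Psi=|y\rangle\otimes\psi+\frac{2(1-s)}s\sum_j\pm\,|y^j\rangle\otimes f_j\psi,$$

with the same signs as above. The added sum has norm $O(N^{-3})$ on $J$. In $(H-i\tau^{-1}\partial_s)\Psi$, the terms containing $Z_jf_j\psi$ cancel the action of the triangle's transverse field on $|y\rangle\otimes\psi$, up to an exponentially small error. For the remaining terms we use

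$$\|f_j\|\le\frac1{Z_0},\qquad\|[H_y,f_j]\|\le\frac{C(1-s)T}{Z_0^2},\qquad\|\partial_sf_j\|\le\frac{2}{(1-s)Z_0}.$$

These give

$$\big\|(H-i\tau^{-1}\partial_s)\Psi\big\|\le\frac CT\Big[\frac N{1-s}+\frac1{s(1-s)^2}+\frac1{\tau s^2(1-s)^2}\Big].$$

Multiplying by $\tau$ and integrating over $J$ yields $O(N^{-1/2})$, as claimed.

In $\psi(1)$, the added vertices are jointly within $O(\sqrt T/\tau)=O(1/N)$ of their proper coloring, up to a phase. The factor of $\psi(1)$ on the remaining vertices can be any unit vector, because the initial vector was arbitrary. Choose it to be any superposition of proper colorings extending $y$. By unitarity, the overlap of $|y\rangle\otimes\psi(1)$ with the actual final state equals that of $|y\rangle\otimes\psi(0)$ with $|+\rangle$, up to $O(N^{-1/2})$.

Maximizing over the superposition shows that the proper colorings extending $y$ have total probability

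$$\Big(\sqrt{P_y/512}+O(N^{-1/2})\Big)^2,$$

where $P_y$ is the success probability of $G_n$ pinned to $y$. By color symmetry, Theorem 1 applies to each of the six choices of $y$. Summing over them proves the theorem. ∎

## IV. Conclusions

We have proved that the disorder assistance observed in Ref. [5] can change the complexity of an anneal. On the pinned graphs $G_n$, independent random fields reduce the time to solution from stretched-exponential to polynomial. The advantage holds against every disorder-free annealing time, and for all but a vanishing fraction of disorder realizations.

The disorder may be as weak as $N^{-1/120}$, up to a constant factor. It cannot be superpolynomially weak. Duhamel's formula shows that disorder changes $\sqrt{P(\tau)}$ by at most $3NW\tau$, so an effect of constant size at polynomial $\tau$ requires at least inverse-polynomial $W$.

These are asymptotic statements about specially built graphs. The graphs are easy to color classically and have vertices of high degree. Their size is dominated by the timers, and we have not optimized any exponent. The disorder-free bound concerns the linear schedule and does not exclude schedules tailored to the instance. Theorem 2 compares the unpinned annealers at one annealing time only. Whether a separation over all annealing times holds without pinning, or at bounded degree, remains open.
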